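\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^4}
\newcommand{\Hb}{\overline{\mathbb{H}}{}^4}
\newcommand{\Mb}{\overline{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}

\title{Closing up convex plumbings in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a plumbing of disc bundles over surfaces is a convex submanifold of a closed hyperbolic four-manifold if and only if it has a convex hyperbolic structure. We build such structures in a wider range than was known, and we show that a linear inequality between Euler number and genus is necessary.
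\end{abstract}

\maketitle

\section{Introduction}

Manifolds are smooth and oriented unless we say otherwise. A hyperbolic manifold with boundary is \emph{convex} if each path in it can be straightened to a geodesic with the same endpoints. Martelli, Riolo and Slavich \cite{MRS} raised the following problem.

\begin{quest}
Which compact $n$-manifolds with boundary occur as convex submanifolds of closed hyperbolic $n$-manifolds?
\end{quest}

Such a manifold must at least carry a convex hyperbolic structure. For $n\le 3$ there is no other obstruction \cite[Remark 2.5]{MRS}. We prove the same for a class of four-manifolds that contains all plumbings.

\subsection*{Plumbings}
A \emph{plumbing} is built from a finite connected graph with signed edges, where loops and multiple edges are allowed. The $i$-th vertex, of valence $v_i$, gives a disc bundle with Euler number $e_i$ over the closed surface of genus $g_i$. Each edge gives a transverse intersection of base surfaces. The main theorem of \cite{MRS} embeds a plumbing convexly in a closed hyperbolic four-manifold when
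\begin{equation}\label{old}
g_i\ge 2|e_i|+2v_i+2 \quad\text{for all } i.
\end{equation}
We replace \eqref{old} with a necessary and sufficient condition.

\begin{teo}\label{main}
Let $M$ be a compact connected four-manifold with non-empty boundary, such that $\pi_1M$ is a free product of closed orientable surface groups and infinite cyclic groups. For instance, $M$ may be any $\partial$-connected sum of plumbings. Then $M$ is a convex submanifold of some closed hyperbolic four-manifold if and only if it has a convex hyperbolic structure.

More precisely, every convex hyperbolic structure on $M$ has arbitrarily small deformations of its holonomy that are realised by convex submanifolds, diffeomorphic to $M$, of closed hyperbolic four-manifolds.
\end{teo}

It remains to see which plumbings have a convex structure. The next two theorems give a sufficient and a necessary condition, both linear.

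\begin{teo}\label{explicit}
A plumbing with $g_i\ge2$ and
\[
g_i\ \ge\ \Big\lceil \tfrac67|e_i|\Big\rceil+\Big\lceil \tfrac12 v_i\Big\rceil+1\quad\text{for all } i
\]
is a convex submanifold of a closed hyperbolic four-manifold. So is every $\partial$-connected sum of such plumbings.
\end{teo}

\begin{teo}\label{bound}
There is a universal constant $C_0$ with these properties.
\begin{enumerate}
\item If $S$ is a closed, smoothly embedded, $\pi_1$-injective surface of genus $g\ge2$ in a complete hyperbolic four-manifold, then $|S\cdot S|\le C_0(g-1)$.
\item If a plumbing has a convex hyperbolic structure, then $|e_i|\le C_0(g_i-1)$ for all $i$, and $\sum v_i\le C_0\sum(g_i-1)$.
\end{enumerate}
\end{teo}

\begin{cor}
The disc bundle with Euler number $e$ over the surface of genus $g\ge 2$ embeds convexly in a closed hyperbolic four-manifold if $|e|\le\frac76(g-1)$. If $|e|>C_0(g-1)$, its interior has no complete hyperbolic metric.
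\end{cor}

The range given by \eqref{old} for disc bundles was $|e|\le\frac12(g-2)$.

\subsection*{Related work}
Hyperbolic structures on non-trivial disc bundles go back to Gromov -- Lawson -- Thurston \cite{GLT}, Kapovich (see \cite{K2}) and Kuiper \cite{Ku}. Luo \cite{Luo} obtained the range $|e|\le g-1$.

Anan'in and Chiovetto \cite{AC} state that there are examples with $|e|=\frac65(g-1)$, slightly above our $\frac76(g-1)$. We do not use that statement, and could not confirm it. In the arXiv version their groups are generated by reflections in hyperplanes. A finite cover of the bundle then has an orientation-reversing isometry, which forces $e=0$. In any case, Theorem \ref{main} applies to every convex example, whatever its ratio.

It is conjectured in \cite{GLT} that $|e|\le 2(g-1)$ is necessary. Kapovich \cite{K} proved a doubly exponential bound and expected a linear one \cite{K2}; see also Ho \cite{Ho}. To our knowledge Theorem \ref{bound} is the first linear bound.

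In dimension three, density of the groups that extend to cocompact lattices is a theorem of Brooks \cite{Br}. In higher dimensions the closest result to Theorem \ref{main} is due to Huang and Zevenbergen \cite{HZ}, who extend a dense family of classical Schottky groups to lattices. Like \cite{BT,DH}, they use Agol's inbreeding \cite{A1}, which cuts and reglues arithmetic manifolds along totally geodesic hypersurfaces. In general we have no such hypersurfaces cutting a surface group into simple pieces, so we cut along bent ones.

\subsection*{Outline of the construction}
In Section \ref{closing} we assume that the holonomy has entries in a suitable number field. We cut $M$ along walls and complete each wall to a closed hypersurface, using a partial form of Scott's reflection trick \cite{Sc}. We then put each piece in a closed manifold and reglue these manifolds along the completed walls. This is done twice: first for free groups, enlarged by the groups of the walls, and then for surface groups.

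Section \ref{algebraic} shows that the assumption on the holonomy holds after a small deformation. Sections \ref{examples} and \ref{bounds} prove Theorems \ref{explicit} and \ref{bound}.

\subsection*{Further research}
Theorem \ref{main} reduces the embedding problem for disc bundles to the existence problem of \cite{GLT} for convex structures. We do not settle that problem: the optimal constant lies between $\frac76$ and $C_0$, and we do not compute $C_0$. Also, unlike \cite{MRS}, we have no bound on the volume of the closed manifold.

\section{Preliminaries}

\subsection{Kleinian manifolds}
Set $G=\mathrm{Isom}^+(\Hy)$ and $\Hb=\Hy\cup S^3$. Here a \emph{Kleinian group} is a torsion-free convex cocompact subgroup $\Gamma<G$, possibly trivial or cocompact. We write $\Lambda_\Gamma$ for its limit set, $\Mb_\Gamma$ for the compact manifold $(\Hb\smallsetminus\Lambda_\Gamma)/\Gamma$, and $M_\Gamma$ for its interior. We use the following standard facts \cite{CEG,K2,Mk}.

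\begin{itemize}
\item[(K1)] A compact connected manifold with charts in $\Hb$ and transition maps in $G$ has faithful Kleinian holonomy $\Gamma$, and equals $\Mb_\Gamma$. (Its interior is complete by compactness.)
\item[(K2)] A compact manifold with boundary has a convex hyperbolic structure if and only if it is diffeomorphic to some $\Mb_\Gamma$. It is then realised as a smoothed neighbourhood of the convex core of $M_\Gamma$. Small deformations of $\Gamma$ are faithful and Kleinian, and preserve the diffeomorphism type of $\Mb_\Gamma$.
\item[(K3)] A subgroup of a Kleinian group is Kleinian if and only if it is quasiconvex. The intersection of two such subgroups is Kleinian.
\item[(K4)] Let $\Gamma_1,\dots,\Gamma_s$ be Kleinian and $X_1,\dots,X_s\subset\Hb$ be disjoint compact sets. If every non-trivial element of $\Gamma_i$ sends $\Hb\smallsetminus X_i$ into $X_i$, then the $\Gamma_i$ generate a Kleinian free product.
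\end{itemize}

We call $\Gamma$ \emph{closable} if every compact subset of $M_\Gamma$ has a neighbourhood that embeds isometrically in a closed hyperbolic four-manifold.

\subsection{Cubulated lattices}
Let $K\ne\Q$ be a totally real number field. A quadratic form over $K$ is \emph{admissible} if it has signature $(4,1)$ at one real place and is definite at the others. Given such a form, let $G_K<G$ be the group of $K$-points and $\Delta$ a torsion-free subgroup of finite index in the integral points. Then $\Delta$ is a cocompact lattice commensurated by $G_K$. An \emph{arithmetic lattice} will mean a torsion-free lattice commensurable with $\Delta$.

A \emph{cubulated lattice} is a torsion-free cocompact lattice $L<G$ that acts properly and cocompactly on a CAT(0) cube complex $Y$. This is equivalent to being virtually compact special \cite{A2,Wi}. We need the following results.

\begin{itemize}
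\item[(C1)] Arithmetic lattices are cubulated \cite{BHW}. So is a torsion-free cocompact lattice that splits over quasiconvex subgroups with virtually compact special vertex groups \cite[Theorem 13.3]{Wi}.
\item[(C2)] A Kleinian subgroup of a cubulated lattice is virtually compact special and separable \cite{HW}. Hence it is closable, by Scott's criterion \cite{Sc}.
\item[(C3)] The complex $Y$ is a convex subcomplex of the Davis cube complex $\mathcal D$ of a right-angled Coxeter group $\mathcal W$. The action of $L$ extends to $\mathcal D$ through an embedding $L<\mathcal W\rtimes F$, with $F$ finite.
\item[(C4)] A quasiconvex $C<L$ acts cocompactly on a convex subcomplex $Y_C\subset Y$, which may be chosen to contain any given compact set \cite{Ha}.
\end{itemize}

For (C3), take a normal subgroup $L_0$ of finite index with $Y/L_0$ $C$-special. The group $\mathcal W$ has one generator for each hyperplane of $Y/L_0$, and labelling the edges embeds $Y$ convexly in $\mathcal D$ \cite{HW}. The group $F=L/L_0$ permutes the labels, so the construction is $L$-equivariant.

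A \emph{frontier hyperplane} of $Y_C$ is a hyperplane $h$ of $\mathcal D$ dual to an edge with exactly one endpoint in $Y_C$. Let $h^+$ be its side disjoint from $Y_C$. Every vertex outside $Y_C$ lies in some $h^+$. We will use Scott's trick in this form \cite{Sc,Ha}.

\begin{itemize}
\item[(C5)] Choose some frontier hyperplanes, called \emph{mirrors}, and let $R$ be generated by the reflections in them. The set $P$ of vertices lying in no $h^+$, with $h$ a mirror, is a strict fundamental domain for $R$ on vertices. The translates $R\cdot Y_C$ span a convex subcomplex.
\end{itemize}

\section{The construction}\label{closing}

We fix an admissible form and prove the following.

\begin{teo}\label{closable}
If a Kleinian group $\Gamma<G_K$ is a free product of closed orientable surface groups and infinite cyclic groups, then $\Gamma$ is closable.
\end{teo}

\subsection{Plugs}
Let $C$ be Kleinian. A \emph{window} is an open set $U=D\times[0,1)$ in a collar $\partial\Mb_C\times[0,2)$, where $D$ is open with smooth boundary. The compact set $E=\Mb_C\smallsetminus U$ is a deformation retract of $\Mb_C$. Let $\tilde U$ and $\tilde E$ be the preimages in $\Hb\smallsetminus\Lambda_C$.

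A \emph{plug} for $U$ is a Kleinian group $\hat C>C$ such that
\[
\tilde E\cap\Lambda_{\hat C}=\varnothing,\qquad g\tilde E\cap\tilde E=\varnothing\quad\text{for all } g\in\hat C\smallsetminus C.
\]
A neighbourhood of $E$ then embeds in $\Mb_{\hat C}$. Thus $\Mb_{\hat C}$ is obtained from $\Mb_C$ by replacing $U$ with $\Mb_{\hat C}\smallsetminus E$.

Suppose that $A>C$ is Kleinian and that $\overline U$ projects injectively onto the closure of a window of $\Mb_A$. We can make the same replacement in $\Mb_A$. By (K1) the result is the manifold of a Kleinian group. This group is $A*_C\hat C$ by van Kampen's theorem, since removing a window changes the homotopy type of neither $\Mb_C$ nor $\Mb_A$. Windows with disjoint closures can be plugged simultaneously.

\begin{lemma}\label{plug}
Let $C$ be a Kleinian subgroup of a cubulated lattice $L$. Let $\psi\colon\Mb_C\to\R$ be continuous, and let $U$ be a window containing $\psi^{-1}(0)\cap\partial\Mb_C$. There is a plug $\hat C<L$ for $U$ such that $\psi$ extends from a neighbourhood of $E$ to a continuous function on $\Mb_{\hat C}$ with no zeros on $\partial\Mb_{\hat C}$.
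\end{lemma}

\begin{proof}
\emph{The mirrors.} Take $Y\subset\mathcal D$ as in (C3), and an $L$-equivariant quasi-isometry $f$ from $\Hy$ onto the vertex set of $Y$. Fix $o\in\Hy$ and choose $Y_C$ containing the $\varrho$-neighbourhood of $f(Co)$ in $Y$. For a frontier hyperplane $h$, let $O_h$ be the closure in $\Hb$ of $f^{-1}(h^+)$. It may be empty.

The sets $O_h$ are uniformly quasiconvex, and their distance from $Co$ tends to infinity with $\varrho$. Up to the action of $C$, a non-empty $O_h$ comes closest to $Co$ inside the Dirichlet domain of $C$ at $o$. It then has small diameter in the ball model, and the closure of that domain is compact in $\Hb\smallsetminus\Lambda_C$. So for large $\varrho$ every $O_h$ misses $\Lambda_C$ and projects to a small set near $\partial\Mb_C$.

By a Lebesgue number argument, either $O_h\subset\tilde U$, or $\psi$ has a constant non-zero sign on $O_h$. In the first case, which includes $O_h=\varnothing$, we declare $h$ a mirror. Otherwise we give $h$ that sign. These choices are $C$-invariant.

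\smallskip
\emph{The group.} Let $R$ and $P$ be as in (C5), and let $Z$ be the convex subcomplex spanned by $R\cdot Y_C$. The group $R\rtimes C$ acts cocompactly on $Z$, and $L$ acts cocompactly on $Y$. Vertex stabilisers in $\mathcal W\rtimes F$ are finite. By the pigeonhole principle,
\[
\hat C=L\cap(R\rtimes C)
\]
acts cocompactly on the convex complex $Z\cap Y$. Hence $\hat C$ is Kleinian.

The sets $O_h$ fall into finitely many $C$-orbits, so they are locally finite in $\Hb\smallsetminus\Lambda_C$. Removing those with $h$ a mirror leaves an open neighbourhood $E'$ of $\tilde E$, with $f(E'\cap\Hy)\subset P$. An element $g\in\hat C\smallsetminus C$ is $rc$ with $c\in C$ and $1\neq r\in R$. So $gP\cap P=\varnothing$, and therefore $gE'\cap E'=\varnothing$. Moreover $\hat Co\cap E'=Co$, so $E'$ misses $\Lambda_{\hat C}$. Thus $\hat C$ is a plug.

\smallskip
\emph{The signs.} Let $y$ be a vertex outside $Z$. Its $R$-translate in $P$ lies in $h^+$ for some frontier hyperplane $h$ that is not a mirror. Give $y$ the sign of $h$. If $h'$ is another choice, the convex sets $h^+$, $h'^+$, $Y$ meet pairwise, so they share a vertex. Then $O_h$ meets $O_{h'}$ and the two signs agree.

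This sign is invariant under $R\rtimes C$. Adjacent vertices outside $Z$ have equal or adjacent translates in $P$. The sets of hyperplanes separating these translates from $Y_C$ are nested, so we may use the same $h$ for both. Hence the sign is constant on the components of the complement of $Z$.

A point $\xi\in S^3\smallsetminus\Lambda_{\hat C}$ has a half-ball neighbourhood whose image under $f$ is coarsely connected and far from $Z\cap Y$. So $\xi$ receives a sign, and we obtain a locally constant sign on $\partial\Mb_{\hat C}$. A point of $E'\cap S^3$ lies in some $O_h$ with $h$ not a mirror, so its sign is that of $\psi$. By Tietze's theorem we extend $\psi$ first over $\partial\Mb_{\hat C}$, with these signs, and then over the interior.
\end{proof}

\subsection{Gluing along closed walls}\label{walls}
Let a Kleinian group $\Gamma$ act cocompactly and without inversions on a tree $T$. Assume that the vertex stabilisers $A_v$ and the edge stabilisers $C_\varepsilon$ are Kleinian. All choices below are equivariant.

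Choose a map $\phi\colon\Hb\smallsetminus\Lambda_\Gamma\to T$ that is smooth over the middle thirds of the edges and has the midpoints as regular values. Let $\tilde N_\varepsilon$ be the preimage of the closed middle third of $\varepsilon$. The set $N_\varepsilon=\tilde N_\varepsilon/C_\varepsilon$ is compact. It embeds in $\Mb_\Gamma$, in $\Mb_{C_\varepsilon}$, and in $\Mb_{A_v}$ for each endpoint $v$. The $A_v$-orbits of edges at $v$ give disjoint subsets of $\Mb_{A_v}$.

Compose $\phi$ with the retraction of $T$ onto the middle third of $\varepsilon$, identified with $[-1,1]$. A point of $\Lambda_\Gamma\smallsetminus\Lambda_{C_\varepsilon}$ has a half-ball neighbourhood that misses $\tilde N_\varepsilon$, and the composition is constant there. So we get a continuous function $\psi_\varepsilon\colon\Mb_{C_\varepsilon}\to[-1,1]$ whose zero set is in the interior of $N_\varepsilon$.

Choose windows $U_\varepsilon$ that contain the zeros of $\psi_\varepsilon$ at infinity and have closure in the interior of $N_\varepsilon$. Given plugs $\hat C_\varepsilon$, let $A'_v$ be the Kleinian group obtained by plugging all these windows in $\Mb_{A_v}$.

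\begin{prop}\label{glue}
Suppose that each $C_\varepsilon$ lies in a cubulated lattice $L_\varepsilon$. Suppose that the groups $A'_v$ are closable for all choices of windows and of plugs $\hat C_\varepsilon<L_\varepsilon$. Then $\Gamma$ is closable.
\end{prop}

\begin{proof}
Let $Q\subset M_\Gamma$ be compact. Choose the windows away from $Q$, and take plugs from Lemma \ref{plug}. We may assume that the extension of $\psi_\varepsilon$ is smooth near its zero set, with $0$ a regular value. This zero set is a closed co-oriented hypersurface $\Sigma_\varepsilon\subset M_{\hat C_\varepsilon}$. It lies in the union of $N_\varepsilon\smallsetminus U_\varepsilon$ and the part that replaced $U_\varepsilon$.

Hence $M_{A'_v}$ contains disjoint copies of the $\Sigma_\varepsilon$, with their neighbourhoods, one for each orbit of edges at $v$. It also contains the part $Q_v$ of $Q$ that lies over the half-edges at $v$. Embed all of this in a closed hyperbolic manifold $W_v$, for $v$ in a set of orbit representatives.

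Each $\Sigma_\varepsilon$ now appears twice in $\bigsqcup W_v$, with isometric neighbourhoods. Cut along both copies and glue the positive side of each to the negative side of the other. The result is a closed hyperbolic manifold, in which the sets $Q_v$ reassemble to form $Q$. Applying this to a larger connected $Q$ proves the claim.
\end{proof}

\begin{cor}\label{level1}
If every $A_v$ lies in an arithmetic lattice, then $\Gamma$ is closable.
\end{cor}

\begin{proof}
Choose arithmetic lattices $L_v>A_v$ equivariantly. Set $L_\varepsilon=L_v\cap L_{v'}$, where $v,v'$ are the endpoints of $\varepsilon$. Then $A'_v<L_v$, so $A'_v$ is closable by (C2).
\end{proof}

\subsection{Cyclic groups}
The edge groups of a surface group need not lie in arithmetic lattices. We find lattices for them by inbreeding \cite{A1,BT}.

\begin{lemma}\label{inbreed}
Let $c\in G_K$ be loxodromic and let $\Delta'<\Delta$ have finite index. There is a cubulated lattice $L\ni c$ acting without inversions on a tree, such that:
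\begin{enumerate}
\item all vertex and edge stabilisers are Kleinian and lie in arithmetic lattices;
\item $c$ translates an axis by one edge, and some vertex of this axis has its stabiliser in $\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perturb a hyperplane orthogonal to the axis of $c$ to a hyperplane $H$ defined over $K$, with $\overline H\cap c\overline H=\varnothing$. Let $\sigma$ be the segment of the axis between $H$ and $cH$. The stabiliser of $H$ in $\Delta'\cap c^{-1}\Delta'c$ is cocompact in $H$. Take a side-preserving subgroup $J$ of finite index for which $H/J$ has large injectivity radius.

Apply (K4) to small neighbourhoods of $\overline H$ and $c\overline H$. We see that $J$ and $cJc^{-1}$ generate a Kleinian subgroup of $\Delta'$. In its quotient, $H$ and $cH$ project to disjoint embedded closed hypersurfaces that miss the interior of $\sigma$. By separability the same holds in a finite cover of $\Hy/\Delta'$.

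Cut this cover along the two hypersurfaces and reglue them crosswise using $c$. The segment $\sigma$ becomes a closed geodesic with holonomy $c$ that crosses the cuts once. Let $L$ be the fundamental group of its component, acting on the tree dual to the cuts. The vertex groups come from compact manifolds with geodesic boundary. They are $G_K$-conjugate into $\Delta'$, and the one at $\sigma$ lies in $\Delta'$. Finally $L$ is cubulated by (C1) and (C2).
\end{proof}

\subsection{Proof of Theorem \ref{closable}}
Cut each of the $m$ surfaces along a non-separating simple closed curve. This writes $\Gamma$ as a multiple HNN extension of a finitely generated free group $A$, with stable letters $t_1,\dots,t_m$. The boundary curves give elements $c_1,\dots,c_{2m}\in A$ with $c_{m+i}=t_ic_it_i^{-1}$. The groups $\langle c_j\rangle$ form a malnormal family in $A$. They are quasiconvex in $\Gamma$, and so is $A$.

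Let $\Delta'$ be a finite-index subgroup of $\Delta$, to be chosen below. Let $L_i\ni c_i$ come from Lemma \ref{inbreed}, and set $L_{m+i}=t_iL_it_i^{-1}$. By Proposition \ref{glue}, it suffices to show that for any plugs $\hat C_j<L_j$ the Kleinian group
\[
A'=A*_{\langle c_1\rangle}\hat C_1\cdots *_{\langle c_{2m}\rangle}\hat C_{2m}
\]
is closable. We check that Corollary \ref{level1} applies to $A'$.

The group $\hat C_j$ acts cocompactly on its minimal subtree in the tree of $L_j$. Its stabilisers are Kleinian by (K3), and lie in arithmetic lattices. Represent this action by a graph of spaces $X_j\to\mathcal G_j$. The element $c_j$ is represented by a circle in $X_j$ that maps homeomorphically to a loop edge of $\mathcal G_j$.

Represent $A$ by a rose $\mathcal R$. Attach each $X_j$ to $\mathcal R$ along this circle, by the immersed loop representing $c_j$. Attach the graphs $\mathcal G_j$ in the same way. After subdividing, we get a graph of spaces
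\[
\mathcal R\cup\bigcup_j X_j\ \longrightarrow\ \mathcal R\cup\bigcup_j\mathcal G_j
\]
with fundamental group $A'$. Fibres over points outside $\mathcal R$ are fibres of some $X_j$, and their groups are as required.

The fibre over $y\in\mathcal R$ is a wedge of fibres of the $X_j$, one for each passage of a loop $c_j$ through $y$. Up to conjugacy, its group is therefore a free product of groups $aJa^{-1}$ with these properties:
\begin{itemize}
\item $a$ lies in a finite set $\mathcal F\subset A$ that depends only on the elements $c_j$;
\item $J$ is the stabiliser in $\hat C_j$ of a point of the axis of $c_j$, and $J$ lies in $\Delta'$ if $j\le m$ and in $t_i\Delta't_i^{-1}$ if $j=m+i$;
\item distinct factors have distinct pairs $(j,a\langle c_j\rangle)$.
\end{itemize}
Choose $\Delta'$ so that $a\Delta'a^{-1}$ and $at_i\Delta't_i^{-1}a^{-1}$ lie in $\Delta$ for all $a\in\mathcal F$ and all $i$. The fibre group then lies in $\Delta$.

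It remains to see that the fibre group is Kleinian. Let $K_j$ be the closure of $\tilde U_j$ in $\Hb$, together with the fixed points of $c_j$. Since $J\cap\langle c_j\rangle=1$ and $\hat C_j$ is a plug, every non-trivial element of $J$ sends $\Hb\smallsetminus K_j$ into $K_j$. The sets $aK_j$ of distinct factors are disjoint. Indeed they lie over distinct edges of the tree of $\Gamma$, apart from the fixed points, and these are distinct by malnormality. So (K4) applies. \qed

\section{Algebraic holonomies}\label{algebraic}

\begin{prop}\label{approx}
Let $\Gamma$ be a Kleinian free product of closed orientable surface groups and infinite cyclic groups. The inclusion $\Gamma\hookrightarrow G$ is a limit of representations conjugate into groups $G_K$, for varying fields and admissible forms.
\end{prop}

Theorem \ref{main} follows: deform the holonomy by Proposition \ref{approx} and (K2), then apply Theorem \ref{closable} to a compact convex neighbourhood of the core.

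Set $q_t=x_1^2+\dots+x_4^2+tx_5^2$, so that $G$ is the identity component of $\SO(q_{-1},\R)$. We first find rational representations for the isotropic form $q_{-1}$. Then we change the field and the form.

\subsection{Rational points}
Let $\pi$ be a closed orientable surface group of genus at least two. We use three facts.
\begin{itemize}
\item The variety $\mathrm{Hom}(\pi,\SO_5(\mathbb C))$ has two irreducible components \cite{Li}. They are distinguished by the obstruction $w_2$ to lifting to the spin group.
\item It is smooth at the representations with finite centraliser \cite{Go}.
\item Every element of the complex spin group is a commutator \cite{Ree}. Hence restriction to the first handle maps each component onto $\SO_5(\mathbb C)^2$.
\end{itemize}

\begin{lemma}\label{rational}
A faithful Kleinian representation of $\pi$ is a limit of representations in $\SO(q_{-1},\Q)$ with finite centraliser.
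\end{lemma}

\begin{proof}
The centraliser is infinite only if the limit set is a round circle. In that case a small bending along a separating curve makes it finite. So we may assume that we are at a smooth point, near which proper subvarieties are nowhere dense.

Write the surface relation as $aba^{-1}=zb$, where $z$ is a product of commutators of the other generators. Write $q=q_{-1}$.

\smallskip
\emph{Coordinates.} Let $p,r$ be future-pointing null vectors with $bp=\lambda p$ and $zbr=\lambda^{-1}r$, where $\lambda>1$. By discreteness $p$ is proportional to neither $r$ nor $zp$. We have
\begin{equation}\label{quadric}
\langle zp-p,r\rangle=0 .
\end{equation}
Conversely, suppose that $z,p,r$ satisfy \eqref{quadric}, and set $V=\{p,r\}^\perp$. There is a unique unipotent $b_0\in G$ that fixes $p$ and sends $r$ to $z^{-1}r$. Let $\delta_\lambda$ multiply $p$ and $r$ by $\lambda$ and $\lambda^{-1}$, and fix $V$. The elements $b$ as above are exactly
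\[
b=b_0\delta_\lambda\alpha,\qquad\alpha\in\SO(V).
\]
The element $zb_0$ fixes $r$ and induces some $\beta\in\SO(V)$ on $r^\perp/r\cong V$.

Since $\lambda\neq1$, there are unique unipotents $n_1$ fixing $p$ and $n_2$ fixing $r$ with $b=n_1\delta_\lambda\alpha n_1^{-1}$ and $zb=n_2\delta_\lambda\beta\alpha n_2^{-1}$. They depend rationally on the data. The solutions $a\in G$ are then
\[
a=n_2\delta_\mu xn_1^{-1},\qquad \mu>0,\quad x\in\SO(V),\quad x\alpha x^{-1}=\beta\alpha .
\]

We may assume that $\alpha\ne1$ and $\beta\neq1$. Indeed, $\alpha=1$ is a proper algebraic condition on $b$. If $\beta=1\ne\alpha$, then $z$ is a product of unipotents fixing $r$ and $p$. Such pairs $(a,b)$ depend on at most $18$ parameters: six for the two ideal points, six for the unipotents, four for $(\lambda,\alpha)$ and two for $a$. As $\dim G^2=20$, they lie in a proper subvariety.

\smallskip
\emph{Approximation.} The number $q(zp-p)$ is positive. If it is a sum of three rational squares, then $(zp-p)^\perp$ is isotropic over $\Q$ by Witt's theorem. By Legendre's theorem this happens when $-q(zp-p)$ is not a square in $\Q_2$.

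This $2$-adic open condition is not empty. Let $z$ multiply $(0,0,0,\pm1,1)$ by $4^{\pm1}$ and fix their orthogonal complement. Then $z$ is a commutator, and $p=(1,0,0,0,1)$ gives $q(zp-p)=9/4$.

The group $\SO(q)$ and the null cone are rational varieties over $\Q$, so they satisfy weak approximation at $2$ and $\infty$. We can thus approximate $p$ and the generators in $z$ by rational ones for which $(zp-p)^\perp$ is isotropic. Rational points are dense on an isotropic quadric, so we can also approximate $r$ by a rational null vector satisfying \eqref{quadric}.

Now $\SO(V,\Q)$ is the group of non-zero rational quaternions modulo scalars. Commutators and unipotents have trivial spinor norm, so $\beta$ is represented by a rational quaternion of norm one. For the appropriate sign of this quaternion, the last equation becomes $x\alpha=\beta\alpha x$. It has a non-zero solution exactly when
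\[
\tr\big((\beta-1)\alpha\big)=0 .
\]
This is a hyperplane of quaternions $\alpha$, which varies continuously because $\beta\ne1$. So we can choose a rational $\alpha$ on it, near the original one. The solutions $x$ form a rational plane, which varies continuously because $\alpha$ is not a scalar. We choose rational $x,\lambda,\mu$ near the original ones, and we are done.
\end{proof}

\subsection{Changing the field}

\begin{lemma}\label{field}
Let $X$ be a smooth, geometrically irreducible, quasi-projective variety over $\Q$. Let $P\neq P'$ be rational points, with neighbourhoods $V,V'\subset X(\R)$. There are a totally real field $K\ne\Q$ and a point of $X(K)$ with one conjugate in $V$ and all the others in $V'$.
\end{lemma}

\begin{proof}
By Bertini's theorem we may replace $X$ with a smooth geometrically irreducible curve through $P$ and $P'$. Moret-Bailly's theorem \cite{MB} says that each non-empty open subset of $X(\R)$ contains all the conjugates of some totally real closed point. So there are reduced effective rational divisors $D'$ of arbitrarily large degree, supported in $V'\smallsetminus\{P\}$.

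For large degree, $P+D'$ is base-point free on the projective completion of $X$. It is then the divisor of zeros of a function $f\in\Q(X)$. For small real $\epsilon$, the fibre $f^{-1}(\epsilon)$ consists of one real point near each point of $P+D'$. By Hilbert's irreducibility theorem we can take $\epsilon\in\Q$ so that the fibre is a single closed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Lemma \ref{rational} and the density of $\SO(q_{-1},\Q)$ give a rational representation $\rho$ of $\Gamma$ close to the inclusion, with finite centraliser on each surface factor.

Consider the $\Q$-variety of pairs $(t,\rho')$ with $t\ne0$ and $\rho'\in\mathrm{Hom}(\Gamma,\SO(q_t))$. Setting $t=s^2$ turns it into a product. So its irreducible components are distinguished by the values of $w_2$ on the surface factors. Let $X$ be the smooth locus of the component containing $P=(-1,\rho)$.

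The variety $X$ also has a rational point $P'$ with $t=1$. Let $d_{ij}$ be the diagonal matrix that changes the signs of $x_i$ and $x_j$. On each surface factor, send the first four standard generators to
\[
(d_{12},d_{34},d_{23},d_{45})\qquad\text{or}\qquad(d_{23},d_{34},d_{12},d_{45}),
\]
and the others to the identity. Both choices have finite centraliser. The first has $w_2=0$ and the second has $w_2\ne0$.

Lemma \ref{field} gives a point $(t,\rho')\in X(K)$ with one conjugate near $P$ and all the others satisfying $t>0$. The form $q_t$ is admissible. Rescaling $x_5$ conjugates $\rho'$ to a representation in $G$ close to $\rho$.
\end{proof}

\section{Convex structures on plumbings}\label{examples}

We prove Theorem \ref{explicit}. By Theorem \ref{main}, (K1) and (K2), it suffices to model the plumbing locally on $\Hb$. Gluing pieces with geodesic boundary is Luo's method \cite{Luo}. Symmetric necklaces of spheres appear in \cite{GLT,Ku,AC}, and our polyhedron is a variant of these.

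\subsection{Pieces and their twist}
A \emph{piece} is a compact manifold locally modelled on a closed half-space of $\Hb$ and diffeomorphic to $\Sigma\times D^2$, with geodesic boundary $\partial\Sigma\times D^2$. Here $\Sigma$ is a compact connected surface with boundary.

Each component of the geodesic boundary is a solid torus, called a \emph{wall}. With its boundary orientation, a wall is the quotient of $\overline{\mathbb H}{}^3\smallsetminus\{0,\infty\}$ by a screw motion $e^{\ell+i\theta}$. A real lift of the angle $\theta$ parametrises the wall by
\[
(t,p)\mapsto e^{t(\ell+i\theta)}p,\qquad t\in\R/\Z,
\]
where $p$ lies in the closed unit hemisphere. Changing the lift by $2\pi$ adds one full twist.

We say that a piece has \emph{twist} $\frac1{2\pi}\sum\theta_j$ if it has a product structure that restricts to these parametrisations, with lifts $\theta_j$. Along a smooth deformation of a piece we may follow the lifts continuously, by isotopy extension.

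Two walls can be glued by an orientation-reversing isometry if $\ell=\ell'$ and $\theta+\theta'=2\pi j$ with $j\in\Z$. The gluing is then a bundle map with $j$ full twists. So if all walls of some pieces are glued in pairs, we get a disc bundle whose Euler number is, up to sign, the sum of the twists.

A \emph{flat piece} comes from a hyperbolic surface $\Sigma$ with geodesic boundary and a character $\pi_1\Sigma\to\SO(2)$ acting on the normal directions. Its disc fibres are orthogonal to $\Sigma$. It has twist zero, by Stokes' theorem for the flat connection.

\begin{lemma}\label{flat}
Given $n\ge1$, $\ell>0$ and $\theta$, there is a flat piece with $\chi=-2n$ and two walls, of length $\ell$ and angles $\pm\theta$. Its surface contains $2n$ disjoint embedded discs of some radius $r$ with $\tanh r>1/\sqrt2$.
\end{lemma}

\begin{proof}
Take a right-angled octagon with the symmetries of a square, with four alternate sides of length $\ell/4n$. The distances $r_1,r_2$ from the centre to the two kinds of sides satisfy $\tanh r_1\tanh r_2=\cos\frac\pi4$. So both factors exceed $1/\sqrt2$, and the octagon contains a disc as required.

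Glue two octagons along their other sides, in the pattern of a torus made of two squares. We get a surface with $\chi=-2$ and two boundary curves of length $\ell/n$. Take a cyclic $n$-fold cover in which both curves have connected preimage, and choose the character.
\end{proof}

\subsection{Twisted pieces}

\begin{lemma}\label{twisted}
Let $k\ge1$ and let $e$ be an integer with $|e|\le\frac76k$. There is a piece with $\chi=-2k$ and twist $e$, whose two walls have the same length and the same angle, a multiple of $\pi$.
\end{lemma}

\begin{proof}
Equip $\R\times\mathbb C\times\mathbb C$ with the form $-t^2+|u|^2+|u'|^2$, and set $x(t,u,u')=(t,e^{i\pi/3}u,-u')$. Consider the connected set of positive parameters
\[
\kappa,\kappa'<1,\qquad \kappa\kappa'=\tfrac34,\qquad \tfrac43<a^2\le\tfrac1{1-\kappa},\qquad \tfrac43<a'^2\le\tfrac1{1-\kappa'} .
\]
Note that $\kappa,\kappa'>\frac34$. Put $\beta=\sqrt{1-(1-\kappa)a^2}$ and $\beta'=\sqrt{1-(1-\kappa')a'^2}$. Define unit vectors
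\[
s_j=x^j\big(\sqrt\kappa\,a,\ a,\ \beta\big),\qquad b_j=x^j\big(\sqrt{\kappa'}a',\ a'e^{i\pi/6},\ i\beta'\big),\qquad j\in\Z/6 .
\]
We compute
\[
\langle s_0,s_1\rangle=-1-(2\kappa-\tfrac32)a^2,\quad
\langle s_0,s_2\rangle=1-\tfrac32a^2,\quad
\langle s_0,s_3\rangle=-1-2\kappa a^2 .
\]
These are all less than $-1$, and the same holds for the $b_j$. Moreover
\[
\langle s_0,b_j\rangle=aa'\Big(\cos\tfrac{(2j+1)\pi}6-\tfrac{\sqrt3}2\Big)
\]
vanishes for $j=0,-1$ and is less than $-1$ otherwise.

So the hyperplanes dual to $s_0,b_0,s_1,\dots,b_5$ bound a polyhedron $P\subset\Hb$. Consecutive ones are orthogonal, and the others have disjoint closures. When $\beta=\beta'=0$, the polyhedron is a disc bundle over a right-angled $12$-gon.

Let $w$ be the unit vector along $b_0-b_{-1}=(0,ia',2i\beta')$. It is orthogonal to $s_0$. Let $\iota$ be the product of the reflections in $s_0$ and $w$. Then $\iota$ preserves the face $s_0$, exchanges its two sides, and exchanges $b_0$ with $b_{-1}$. Hence $\Phi=x\iota$ fixes $b_0$.

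Glue each face $s_j$ to the opposite face by $x^{j+3}\iota x^{-j}$. When $\beta=\beta'=0$ this gives a flat piece over a torus with two holes. All faces stay transverse as the parameters vary, so we get a piece for all parameters. Each of its two walls is a triple cover of the quotient of the hyperplane $b_0^\perp$ by $\Phi$.

Let $N$ be a cyclic $k$-fold cover in which both walls have connected preimage. It has $\chi=-2k$. Let $\Theta$ be the angle of $\Phi$, followed continuously from its value $\pi$ at $\beta=\beta'=0$. Both walls of $N$ have angle $3k\Theta$, and $N$ has twist $3k(\Theta-\pi)/\pi$.

Now let $\kappa\to1$ and $a^2,a'^2\to\frac43$. Then $s_0\to(\frac2{\sqrt3},\frac2{\sqrt3},1)$ and $w\to(0,\frac i{\sqrt3},i\sqrt{2/3})$. In real coordinates $\Phi$ tends to
\[
\begin{pmatrix}
11/3&-8/3&0&-4/\sqrt3&0\\
4/3&-5/6&-\sqrt3/6&-2/\sqrt3&\sqrt6/3\\
4/\sqrt3&-5\sqrt3/6&1/6&-2&-\sqrt2/3\\
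-4/\sqrt3&4/\sqrt3&0&1&0\\
0&0&2\sqrt2/3&0&1/3
\end{pmatrix}.
\]
This matrix has trace $13/3$, and its square has trace $121/9$. Writing its eigenvalues as $1,e^{\pm\ell},e^{\pm i\Theta}$, we find $\cosh\ell=2$ and $\cos\Theta=-\frac13$.

Since $\cos\frac{7\pi}{18}>\frac13$, the quantity $|\Theta-\pi|$ takes every value in $[0,\frac{7\pi}{18}]$. We choose $|\Theta-\pi|=\pi|e|/3k$. The twist is then $\pm e$ and the angles are $(3k\pm e)\pi$. Reverse the orientation if necessary.
\end{proof}

\subsection{The plumbing}
Consider a vertex with data $(e,g,v)$. Set $k=\lceil\frac67|e|\rceil$ and $n=g-1-k$, so that $2n\ge v$. Glue the piece of Lemma \ref{twisted} to the piece of Lemma \ref{flat} with matching walls. If $k=0$ or $n=0$, there is only one piece, and we glue its two walls together.

Suitably oriented, the result is the disc bundle with Euler number $e$ over the surface of genus $g$. It contains at least $v$ disjoint flat discs. We may assume that the discs at all vertices have the same radius $r$, with $\tau=\tanh r>1/\sqrt2$.

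In the Klein model $\Hb\subset\mathbb C^2$, the part of the bundle over such a disc is $\{|u|\le\tau\}$. Since $2\tau^2>1$, this set contains $\{|u'|\ge\tau\}$ in its interior. Removing $\{|u'|>\tau\}$ shortens the fibres and leaves
\[
\{|u|\le\tau,\ |u'|\le\tau\}\cap\Hb .
\]
For each edge of the graph, identify two such sets by $(u,u')\mapsto(u',u)$ or by $(u,u')\mapsto(\bar u',\bar u)$, according to the sign of the edge. This is the plumbing operation, with its corners already rounded. The result is compact and locally modelled on $\Hb$.

To form a $\partial$-connected sum, remove a small half-space from each summand and glue along the two hyperplanes. Theorem \ref{explicit} is proved. \qed

\section{Linear bounds}\label{bounds}

We prove Theorem \ref{bound}. The idea is that reducing a surface modulo two removes high multiplicities, while the signature still detects its Euler number. The second step adapts Massey's proof of Whitney's conjecture \cite{Mas}.

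In this section Betti numbers have $\Z/2$ coefficients, and $b_*$ is their sum. A surface $F$ may be disconnected or non-orientable, and $e(F)$ is its normal Euler number.

\subsection{Surfaces modulo two}

\begin{lemma}\label{resolve}
In a triangulated four-manifold, let $Z$ be a simplicial $2$-cycle mod $2$ with $N$ triangles. Suppose that each vertex of $Z$ lies in at most $D$ simplices. Then $Z$ is homologous to a closed embedded surface $F$ with
\[
b_*(F)+|e(F)|\le c(D)\,N .
\]
\end{lemma}

\begin{proof}
Use the handle decomposition given by the triangulation. Start with the cores of the $2$-handles of the triangles of $Z$. They meet a $1$-handle $I\times B^3$ in $I\times X$, where $X\subset\partial B^3$ has even cardinality. Join the points of $X$ by disjoint arcs in $B^3$, and add the corresponding bands. We now have a link on the boundary of each $0$-handle, and we fill it with an embedded surface. The resulting surface $F$ is homologous to $Z$.

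Choose a generic normal field in the same order, with no zeros outside the $0$-handles. Order the vertices of the triangulation. Every choice made at a simplex can be taken to depend only on its oriented, ordered star and on the part of $Z$ in it. For a given $D$ there are finitely many possibilities. So each of the at most $7N$ handles involved contributes a bounded number of cells of $F$ and of zeros of the field.
\end{proof}

\begin{lemma}\label{signature}
Let $X$ be a four-manifold without boundary, with $b_2(X)=1$. Let $F_0,F_1\subset X$ be closed embedded surfaces that are homologous mod $2$, and whose Poincar\'e dual in $H^2(X;\Z/2)$ vanishes. Then
\[
|e(F_0)-e(F_1)|\le 8+4b_*(F_0)+4b_*(F_1).
\]
\end{lemma}

\begin{proof}
The surface $F_0$ bounds a locally finite chain $c$ mod $2$, and $F_1$ bounds $c+c'$ with $c'$ finite. These chains define double covers $X_i\to X$, branched along $F_i$, which are isomorphic outside a compact set.

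Let $X'\subset X$ be a large compact four-dimensional submanifold, with preimages $X'_i$. Then $X'_0\cup-X'_1$ is a double cover of the double of $X'$, branched along $F_0\sqcup F_1$. The double has signature zero. The signature formula for branched covers \cite{Mas} and Novikov additivity give
\[
|e(F_0)-e(F_1)|=2\,|\sigma(X'_0)-\sigma(X'_1)| .
\]
Intersection with the classes of $X'_i$ maps $H_2(X_i;\Z)$ onto a free abelian group of rank at least $|\sigma(X_i')|$. Hence $|\sigma(X'_i)|\le b_2(X_i)$. The Smith exact sequence \cite[Chapter III]{Bre} gives
\[
b_2(X_i)\le 2b_2(X,F_i)+b_2(F_i)\le 2+2b_*(F_i). \qedhere
\]
\end{proof}

\subsection{The Euler number}
Let $S$ be as in Theorem \ref{bound}(1), and set $e=S\cdot S$. It lifts to $X=\Hy/\pi_1S$, and the lift is a homotopy equivalence. Straightening a one-vertex triangulation of $S$ gives a homotopic map $f$ of area at most $\pi(4g-2)$.

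Only finitely many conjugacy classes of $\pi_1S$ move a point lying over the $1$-neighbourhood of $f(S)$ by at most $2$. By residual finiteness, there is a regular cover $\tilde X$ of even finite degree $d$ with injectivity radius at least $1$ over this neighbourhood. The preimage $\tilde S$ has
\[
e(\tilde S)=de,\qquad b_*(\tilde S)=2d(g-1)+4 .
\]
Since $de$ is even, the Poincar\'e dual of $\tilde S$ vanishes mod $2$.

By Breslin \cite{Bs}, $\tilde X$ has a geodesic triangulation whose simplices near the preimage of $f(S)$ are small and uniformly bi-Lipschitz to the standard simplex. In particular the stars there have bounded size. The Federer -- Fleming deformation \cite{FF} pushes the lift of $f$ to a simplicial cycle, whose number of triangles is at most a universal constant times its area.

Reduce this cycle mod $2$ and apply Lemma \ref{resolve}. We get a surface $F$, homologous to $\tilde S$ mod $2$, with $b_*(F)+|e(F)|\le c\,d(g-1)$ for a universal $c$. Lemma \ref{signature} now gives $d|e|\le C_0\,d(g-1)$. This proves (1).

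In a convex plumbing all $g_i\ge2$, since the manifold is aspherical and its fundamental group contains no $\Z^2$. The $i$-th base surface lifts to an embedded surface, with self-intersection $e_i$, in the cover associated to its fundamental group. So $|e_i|\le C_0(g_i-1)$.

\subsection{The valence}
Let $M=\Mb_\Gamma$ be a plumbing. A finite cover of $M$ is again a plumbing, and both $\sum v_i$ and $\sum(g_i-1)$ are multiplied by the degree. So we may assume that $M_\Gamma$ has injectivity radius at least $1$.

Each base surface is homotopic to a branched minimal surface \cite{SY}, of area at most $4\pi(g_i-1)$. Take a maximal $\frac1{10}$-separated set in the union of these surfaces. By the monotonicity formula it has at most $c\sum(g_i-1)$ points. The balls of radius $\frac15$ around them have convex intersections and bounded overlap. So their union $U$, which contains the minimal surfaces, has $b_1(U)\le c'\sum(g_i-1)$. Here $c$ and $c'$ are universal.

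In $\Hy$ the lifts of the base surfaces form a connected union of planes. Two planes that meet do so transversely in a single point, so their limit circles are disjoint and have linking number $\pm1$. The corresponding lifts of the minimal surfaces have the same limit circles, so they meet as well. Hence the preimage of $U$ in $\Hy$ is connected, and $\pi_1U\to\Gamma$ is onto. Therefore
\[
\tfrac12\sum v_i\ \le\ b_1(M)\ \le\ b_1(U)\ \le\ c'\sum(g_i-1).
\]
After enlarging $C_0$, this completes the proof of Theorem \ref{bound}. \qed

\end{document}
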